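# Bosonic Correlations, Pair Order and Entanglement after a Quench in a Harmonically Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in a one-dimensional harmonic trap, quenched from zero to infinite repulsion. Collura, Kormos and Calabrese obtained the large-$N$ density and fermionic two-point function, and left open the bosonic correlation and the entanglement entropy. We determine both at fixed particle number. Away from the center of the trap and from the revival times, all local correlations converge to those of an explicit Gaussian state, and the bosonic one-body function is given by Fredholm determinants. The condensate is destroyed, but pairs of atoms at mirror positions have off-diagonal long-range order. We derive the extensive term of the entanglement entropy for every interval, uniformly in time. Between revivals it equals $N$ for half of the system, whereas a centered interval containing a finite fraction of the atoms has entropy $\frac12\ln N+O(1)$. Finally, the generalized Gibbs ensemble that reproduces the time-averaged density fails at leading order for density correlations.

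## I. Introduction

Cold-atom experiments can follow the unitary evolution of almost isolated one-dimensional gases [1]. Near integrability, their late-time properties are usually compared with a generalized Gibbs ensemble (GGE) [2]. These gases are confined, and exact results that keep both the interaction and the trap are scarce.

In units $\hbar=m=\omega=1$, the trapped Bose gas has the Hamiltonian

$$H_c=\int dx\,\Big[\phi^\dagger\big(-\tfrac12\partial_x^2+\tfrac12x^2\big)\phi+c\,\phi^\dagger\phi^\dagger\phi\phi\Big].\tag{1}$$

We are concerned with the quench from the ground state at $c=0$ to $c=\infty$. Without the trap, the density correlations [3], the bosonic one-body function [4] and the stationary entanglement [5] are known. The growth of entanglement is described there by the quasiparticle picture [6]. Hard walls were treated in Ref. [7], and semiclassical two-point functions in smooth traps in Ref. [8].

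For the harmonic trap, Collura, Kormos and Calabrese [9] computed the fermionic two-point function and the density at large $N$. They showed that a GGE gives the time averages of these quantities. The case $N=2$ was solved in Ref. [10]. Large-$N$ results for bosonic correlations and entanglement of trapped hard-core bosons are available when the initial state is a Fermi sea [11], which the condensate is not. A quasiparticle description of inhomogeneous paired states was proposed in Ref. [12].

Here we address the two problems posed at the end of Ref. [9], starting from the $N$-body wave function and without hydrodynamic or quasiparticle assumptions. The main results are:

- all local correlations at large $N$, Eq. (13), and in particular the bosonic one-body function, Eqs. (16) and (17);
- long-range order of pairs without a one-body condensate, Eqs. (21) and (24);
- the entanglement entropy, Eqs. (30) and (32);
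- the failure of the GGE for density correlations, Eqs. (33) and (34).

An important input is that the fermionic image of the condensate is a number-conserving BCS state. This is known from work on the fermionic Tonks–Girardeau gas [13,14].

Section II sets up the quench. Section III deals with correlations, Sec. IV with entanglement and Sec. V with the GGE. We conclude in Sec. VI, and two appendices contain technical estimates.

## II. Model and Quench

### A. The quench protocol

All atoms initially occupy $\varphi(x)=\pi^{-1/4}e^{-x^2/2}$, and we put $\nu=\varphi^2$. By Girardeau's mapping [15], the bosonic wave function is $\epsilon\,\psi_N$, where $\epsilon=\prod_{i<j}\operatorname{sgn}(x_j-x_i)$. The antisymmetric function $\psi_N$ starts from $\epsilon\prod_i\varphi(x_i)$ and evolves freely in the trap. The motion has period $\pi$, so we take $0<t<\pi$ and write

$$s=\sin t,\qquad\gamma=\cot t .$$

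We denote the bosonic and fermionic fields by $\Phi$ and $\Psi$. The operator $a^\dagger(f)=\int f\Psi^\dagger$ has norm $\|f\|$. For a set $A$, $\chi_A$ is its indicator, $N_A$ its particle number and $\sigma_A=(-1)^{N_A}$. For $x\le x'$ the bosonic one-body function is

$$g_1(x,x')=\langle\Phi^\dagger(x)\Phi(x')\rangle=\langle\Psi(x)\psi_N|\,\sigma_{[x,x']}\,|\Psi(x')\psi_N\rangle .\tag{2}$$

Omitting $\sigma$ gives the fermionic function $C(x,x')$.

Below, $K$ denotes constants independent of $N$, and $\|\cdot\|_p$ denotes Schatten norms. Constants $K_t$ may also depend on $t$, but are bounded on compact subsets of $(0,\pi)$.

### B. The paired wave function

For even $N$ one has $\epsilon=\operatorname{Pf}[\operatorname{sgn}(x_j-x_i)]$, and for odd $N$ the matrix is bordered by ones [16]. Each factor in the expansion of the Pfaffian evolves separately. Hence

$$\psi_{2M}=\sqrt{(2M)!}\,\frac{(D^\dagger)^M}{M!}|0\rangle,\qquad \psi_{2M+1}=\sqrt{2M+1}\,a^\dagger(\varphi_t)\psi_{2M}.\tag{3}$$

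Here $\varphi_t=e^{-it/2}\varphi$ and $D^\dagger=\frac12\iint\Delta(x,y)\Psi^\dagger(x)\Psi^\dagger(y)$. The function $\Delta$ is the evolution of $\Delta_0=\varphi(x)\varphi(y)\operatorname{sgn}(y-x)$. Mehler's formula in the relative coordinate gives the two-body solution of Ref. [10],

$$\Delta(x,y)=e^{-it}\varphi(x)\varphi(y)\operatorname{erf}[w(y-x)],\qquad w=\frac{e^{-i(t/2+\pi/4)}}{2\sqrt s}.\tag{4}$$

Let $\Delta_x=\Delta(x,\cdot)$ and $c_n=\sqrt{n(n-1)}$. Since $[\Psi(x),D^\dagger]=a^\dagger(\Delta_x)$, Eq. (3) implies

$$\Psi(x)\psi_n=c_n\,a^\dagger(\Delta_x)\psi_{n-2}+\delta_{n\ \mathrm{odd}}\sqrt n\,\varphi_t(x)\psi_{n-1}.\tag{5}$$

This identity replaces the singular operator $\Psi(x)$ by a bounded one.

We need three properties of $\Delta$, proved in Appendix A. First, uniformly in $t$,

$$|\Delta(x,y)|\le K\frac{e^{-(x+y)^2/4}}{1+|x-y|},\qquad\|\Delta_x\|\le\frac K{1+|x|}.\tag{6}$$

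The derivative $\partial_x[e^{-i\gamma x^2/2}\Delta]$ obeys the same bounds, with $K_t(1+|x+y|)$ in place of $K$ in the first and $K_t$ in the second. Second, at fixed $t$ and large $|x-y|$,

$$|\Delta(x,y)|=\frac{2\sqrt s}{\pi}\,\frac{e^{-(x+y)^2/4}}{|x-y|}\big[1+O(|x-y|^{-1})\big].\tag{7}$$

Third, for $A=[x,y]$ with $y\ge1$ and $|x+y|\le1$,

$$\eta\equiv N\|\chi_A\Delta\chi_{A^c}\|_1\le K_tN/y .\tag{8}$$

### C. Initial fermionic correlation functions

At $t=0$, integrating out $N-m$ coordinates gives

$$\langle\Psi^\dagger(x_1)\cdots\Psi^\dagger(x_m)\Psi(y_m)\cdots\Psi(y_1)\rangle=\frac{N!\,\epsilon(\mathbf x)\epsilon(\mathbf y)}{(N-m)!}\,(1-2\mu)^{N-m}\prod_i\varphi(x_i)\varphi(y_i).\tag{9}$$

Here $\mu=\sum_j\int_{z_{2j-1}}^{z_{2j}}\nu$, and $z_1<\dots<z_{2m}$ are the $2m$ points in increasing order.

We now show that modes of momentum $Nu$, with $u\neq0$, obey Wick's theorem as $N\to\infty$. For $f\in L^2$ let $f^N(y)=e^{iNuy}f(y)$. The claim is

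$$\langle a^\dagger(f_1^N)\cdots a^\dagger(f_m^N)a(g_m^N)\cdots a(g_1^N)\rangle\to\det\Big[\int f_i\,\vartheta_u\,\bar g_j\Big],\qquad\vartheta_u(y)=\frac{4\nu(y)^2}{4\nu(y)^2+u^2}.\tag{10}$$

Both sides are bounded by the product of the norms. We may therefore take the functions continuous and supported in a fixed compact interval. On this interval $\nu$ is bounded below and $\mu$ stays away from 1. Thus $|1-2\mu|\le\exp[-c\sum_j(z_{2j}-z_{2j-1})]$ for some $c>0$.

For each ordering, substitute $z_{2j}=z_{2j-1}+r_j/N$. The Jacobian cancels the factorials asymptotically. Apart from its explicit phases, the integrand converges in $L^1$ by dominated convergence. The $j$th pair of neighbors acquires the weight $\nu e^{-2\nu r_j}$.

A pair made of two $x$'s or two $y$'s carries a phase $e^{\pm2iNuz_{2j-1}}$. Such orderings vanish by the Riemann–Lebesgue lemma. In the other orderings each $x_i$ is paired with some $y_{\pi(i)}$, and $\epsilon(\mathbf x)\epsilon(\mathbf y)=\operatorname{sgn}\pi$. The two orders within a pair add up to $\int dr\,\nu e^{-2\nu|r|+iur}=\vartheta_u$. Summing over $\pi$ and over the order of the pairs gives Eq. (10).

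## III. Time-dependent quantities

### A. Fermionic correlation functions

We look at a window around $sNu$ and set $x=s(Nu+\xi)$, with $u\ne0$. The oscillator propagator gives the Heisenberg field

$$\sqrt{is}\,e^{-i\gamma x^2/2}\Psi(x,t)=\int\frac{dy}{\sqrt{2\pi}}\,e^{-i(Nu+\xi)y+i\gamma y^2/2}\,\Psi(y).\tag{11}$$

After smearing in $\xi$, this is an operator of the type appearing in Eq. (10). The factor $e^{i\gamma y^2/2}$ cancels in the limit.

To remove the smearing we need a uniform bound. Fix $v\neq0$ and $L$. Let $\Lambda_m$ be the supremum of $\|\Psi(x_m)\cdots\Psi(x_1)\psi_n\|$ over $n\le N$ and $|x_i-Nv|\le L$. Apply Eq. (5) to $\Psi(x_1)$ and anticommute $a^\dagger$ to the left. For $m\le N$ this gives

$$\Lambda_m\le\sup\big[N\|\Delta_{x_1}\|+\sqrt N\varphi(x_1)\big]\Lambda_{m-1}+N^2\sup|\Delta(x_1,x_i)|\,\Lambda_{m-2}.$$

Both coefficients are bounded by Eq. (6), because $|x_1+x_i|$ is of order $N$. Hence, for large $N$ and uniformly in $t$,

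$$\Lambda_m\le K^m .\tag{12}$$

The same step, with the derivative bound below Eq. (6), controls the $x_1$ derivative of $e^{-i\gamma\sum x_i^2/2}\Psi(x_m)\cdots\Psi(x_1)\psi_N$. Antisymmetry gives the other derivatives.

The correlation functions of the fields (11) are therefore bounded and equicontinuous. By the Arzelà–Ascoli theorem, their weak convergence is locally uniform:

$$\begin{gathered}s^m e^{i\gamma\sum_i(x_i^2-x_i'^2)/2}\langle\Psi^\dagger(x_1)\cdots\Psi^\dagger(x_m)\Psi(x_m')\cdots\Psi(x_1')\rangle\to\det\big[C_u(\xi_i-\xi_j')\big],\\ C_u(\xi)=\int\frac{dy}{2\pi}e^{i\xi y}\vartheta_u(y).\end{gathered}\tag{13}$$

The argument also allows $t$ to depend on $N$, provided it converges in $(0,\pi)$.

The case $m=1$ is the formula of Ref. [9]. Equation (13) shows that the whole local state is Gaussian, with occupation function $\vartheta_u$. Time enters only through a dilation and a boost. Since $\int du\,C_u(0)=1$, these windows account for all but $o(N)$ of the atoms.

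### B. Bosonic correlation function

For even $N$ there is an exact expression at all positions and times. Let $\sigma=1-2\chi_{[x,x']}$, acting on one-particle functions. Equations (2) and (5) give

$$g_1=c_N^2\langle\psi_{N-2}|a(\Delta_x)\,a^\dagger(\sigma\Delta_{x'})\,\sigma_{[x,x']}|\psi_{N-2}\rangle.$$

We sum over $N$ using Eq. (3), and apply Wick's theorem between two different BCS states [17]. With $X=\sigma\Delta\sigma\Delta^\dagger$, the result is

$$g_1(x,x')=N!\,[\lambda^{N/2-1}]\ \det(1+\lambda X)^{1/2}\,\langle\Delta_x|(1+\lambda X)^{-1}\sigma|\Delta_{x'}\rangle ,\tag{14}$$

where the bracket extracts a Taylor coefficient.

For the large-$N$ limit, with $N$ of either parity, we use Lenard's expansion of the string [18]:

$$g_1(x,x')=\sum_{j\ge0}\frac{(-2)^j}{j!}\int_{[x,x']^j}\!d^jz\,\langle\Psi^\dagger(x)\Psi^\dagger(z_1)\cdots\Psi^\dagger(z_j)\Psi(z_j)\cdots\Psi(z_1)\Psi(x')\rangle .\tag{15}$$

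Equation (12) dominates this series uniformly in $N$, so Eq. (13) can be inserted term by term. The same argument applies to every local bosonic correlation function.

The limiting series is a first Fredholm minor. Put $\ell=|\xi-\xi'|$ and $e_\xi(y)=\sqrt{\vartheta_u(y)/2\pi}\,e^{-i\xi y}$, so that $C_u(\xi-\xi')=\langle e_\xi|e_{\xi'}\rangle$. With $Z=\int_0^\ell d\xi\,|e_\xi\rangle\langle e_\xi|$, the minor equals $\det(1-2Z)\langle e_0|(1-2Z)^{-1}|e_\ell\rangle$. Therefore

$$s\,e^{i\gamma(x^2-x'^2)/2}g_1(x,x')\to G_u(\xi-\xi'),\tag{16}$$

where $G_u$ is even and

$$G_u(\ell)=\det\big(1-2Z+|e_\ell\rangle\langle e_0|\big)-\det(1-2Z).\tag{17}$$

This has the form familiar from equilibrium [19], with $\vartheta_u$ in place of the Fermi weight.

The decay of $G_u$ follows from $0\le Z\le\vartheta_u$. If $z_j$ are the eigenvalues of $Z$, then

$$|G_u(\ell)|\le C_u(0)\sup_i\prod_{j\ne i}|1-2z_j|.$$

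We have $|1-2z|\le e^{-2z(1-z)}$ and $\operatorname{Tr}Z(1-Z)\ge\operatorname{Tr}Z(1-\vartheta_u)$. It follows that

$$|G_u(\ell)|\le\sqrt e\,C_u(0)\exp\Big[-2\ell\int\frac{dy}{2\pi}\vartheta_u(1-\vartheta_u)\Big].\tag{18}$$

### C. Momentum distribution and loss of the condensate

The rescaled density $s\,g_1(x,x)$ has unit integral over $u$, and so does its limit $C_u(0)$. By Scheffé's lemma it converges in $L^1(du)$. Since $2|g_1(x,x')|\le g_1(x,x)+g_1(x',x')$, we may integrate Eq. (16) over $u$. For bounded $a$, the bosonic momentum distribution $n_B$ then satisfies

$$\frac1N\int dk\,e^{ika}n_B(k)=\int du\,e^{iNua\cos t+i\gamma a^2/2}\,G_u(a/s)+o(1).\tag{19}$$

Lévy's continuity theorem gives two regimes. At fixed $t\ne\pi/2$, take $a$ of order $1/N$. Then $k/N$ is distributed as $u\cos t$, where $u$ has density $C_u(0)$. This is also the fermionic answer, an instance of dynamical fermionization [20].

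For $t=\pi/2+\tau/N$ the momenta are instead of order one. In the sense of weak convergence,

$$\frac{n_B(k)}N\to\int du\int\frac{da}{2\pi}\,e^{-i(k+\tau u)a}G_u(a).\tag{20}$$

The refocusing at half period does not restore the condensate. Let $\lambda_1$ be the largest eigenvalue of $g_1$, and $\lambda_1(I)$ that of its restriction to $I$. For any partition of the line into intervals, the Cauchy–Schwarz inequality gives $\lambda_1\le\sum_I\lambda_1(I)$.

Choose intervals of length $sL$ and average over translations of the partition. Bounding $\lambda_1(I)$ by the smaller of the trace and the Hilbert–Schmidt norm yields

$$\limsup_{N\to\infty}\frac{\lambda_1}N\le\int du\,\min\big\{C_u(0),\,L^{-1/2}\|G_u\|_{L^2}\big\}.$$

The norm is finite by Eq. (18). Letting $L\to\infty$, we obtain

$$\lambda_1=o(N)\qquad\text{for every fixed }0<t<\pi .\tag{21}$$

### D. Long-range order of pairs

Take $N$ large, $y\ge N$ and $|x+y|\le1$, and let $A=[x,y]$. Under Girardeau's mapping, removing two bosons at $x$ and $y$ produces $\sigma_A\Psi(y)\Psi(x)\psi_N$. The string covers most of the cloud. Nevertheless it hardly fluctuates, because few pairs have exactly one member in $A$.

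Such pairs are created by

$$R^\dagger=\int_Adx'\int_{A^c}dy'\,\Delta(x',y')\Psi^\dagger(x')\Psi^\dagger(y').$$

A singular value decomposition shows that $\|R^\dagger\|\le\eta/N$, with $\eta$ as in Eq. (8). Moreover $\sigma_AD^\dagger\sigma_A=D^\dagger-2R^\dagger$. For even $n$, Eq. (3) then gives

$$\sigma_A\psi_n=\sum_{j\ge0}\frac{(-2R^\dagger)^j}{j!}\sqrt{\frac{n!}{(n-2j)!}}\,\psi_{n-2j}.$$

For odd $n$ the sum has an overall minus sign, and there is an extra term $2\sqrt n\,a^\dagger(\chi_{A^c}\varphi_t)\sigma_A\psi_{n-1}$. In both cases, for $n\le N$,

$$\|\sigma_A\psi_n-(-1)^n\psi_n\|\le e^{2\eta}-1+2\sqrt N\|\chi_{A^c}\varphi\|\le K_tN/y .\tag{22}$$

Next we apply $\Psi(y)$ to Eq. (5):

$$\Psi(y)\Psi(x)\psi_N=c_N\Delta(x,y)\psi_{N-2}-c_Na^\dagger(\Delta_x)\Psi(y)\psi_{N-2}+\delta_{N\ \mathrm{odd}}\sqrt N\varphi_t(x)\Psi(y)\psi_{N-1}.$$

By Eqs. (5) and (6), the last two terms have norm at most $K(N/y)^2$, and $c_N|\Delta(x,y)|\le KN/y$. Combining this with Eq. (22),

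$$\big\|\sigma_A\Psi(y)\Psi(x)\psi_N-(-1)^Nc_N\Delta(x,y)\psi_{N-2}\big\|\le K_t(N/y)^2 .\tag{23}$$

Thus removing a mirror pair leaves almost the same state, wherever in the tails the pair is removed.

Let $g_2(x,y;x',y')=\langle\Phi^\dagger(x)\Phi^\dagger(y)\Phi(y')\Phi(x')\rangle$. Equations (7) and (23) give, for $v,v'\ge1$,

$$|g_2(-Nv,Nv;-Nv',Nv')|=\frac{\sin t}{\pi^2vv'}\Big[1+O\Big(\frac1v+\frac1{v'}+\frac1N\Big)\Big].\tag{24}$$

For $v,v'$ above a constant $v_0(t)$, this stays bounded away from zero although the two pairs are a distance of order $N$ apart. This is off-diagonal long-range order in the sense of Yang [21].

It also produces an extensive eigenvalue. Let $W$ be the strip $Nv_0\le y\le2Nv_0$, $|x+y|\le1$, and use $\chi_W\Delta$ as a trial function. For $v_0$ large enough, Eq. (23) shows that $g_2$ has an eigenvalue at least $\frac14c_N^2\iint_W|\Delta|^2$. By Eq. (7), this is at least a positive constant times $N$. In contrast, Eq. (21) implies $\iint dv\,dv'\,|g_1(Nv,Nv')|^2\le\lambda_1/N\to0$.

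## IV. Entanglement entropy

Let $A$ be an interval, possibly unbounded, with reduced density matrix $\rho_A$. We write $S_\alpha=(1-\alpha)^{-1}\ln\operatorname{Tr}\rho_A^\alpha$, and $S_A$ for the von Neumann entropy.

The factor $\epsilon$ splits into signs internal to $A$ and to $A^c$, times $(-1)^{N_AN_L}$. Here $N_L$ counts the atoms to the left of $A$. Since $N_A=N-N_{A^c}$, these are all local unitaries. Hence the bosonic state and $\psi_N$ have the same entanglement spectrum.

### A. Comparison with a Gaussian state

Consider the normalized states $\Omega\propto e^{ND^\dagger}|0\rangle$ and $\Omega_{\rm odd}\propto a^\dagger(\varphi_t)\Omega$. By Eq. (3), they are the even and odd parts of $\sum_nN^{n/2}\psi_n/\sqrt{n!}$. Stirling's formula shows that one of them contains $\psi_N$ with probability at least $N^{-1/2}/K$.

The state $\Omega$ is Gaussian, and $\Omega_{\rm odd}$ is a single Bogoliubov quasiparticle on top of it. Thus $\Omega_{\rm odd}=[a^\dagger(f)+a(f')]\Omega$ with $\|f\|^2+\|f'\|^2=1$. Splitting $f$ and $f'$ between $A$ and $A^c$ turns this operator into a sum of four product operators of norm at most one.

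Now regard a state as a matrix between the Fock spaces of $A$ and $A^c$, so that $\|\psi\|_{2\alpha}^{2\alpha}=\operatorname{Tr}\rho_A^\alpha$. For $\alpha\ge\frac12$ this is a norm. The projector on $N$ particles is an average of the product unitaries $e^{-i\theta N}e^{i\theta N_A}e^{i\theta N_{A^c}}$, so it cannot increase the norm. Therefore

$$\|\psi_N\|_{2\alpha}\le KN^{1/4}\|\Omega\|_{2\alpha}.\tag{25}$$

Since $S_\alpha$ decreases with $\alpha$, for $\frac12\le\alpha<1<\alpha'$ we find

$$S_{\alpha'}(\Omega)-\frac{\alpha'}{\alpha'-1}\big(\tfrac12\ln N+K\big)\le S_A\le S_\alpha(\psi_N)\le S_\alpha(\Omega)+\frac{\alpha}{1-\alpha}\big(\tfrac12\ln N+K\big).\tag{26}$$

The annihilators of $\Omega$ are $a(f)+a^\dagger(\overline{Bf})$, where $B=N\bar\Delta$. The covariance matrix $\Gamma$ of $\Omega$ is therefore the orthogonal projector on the graph of $B$ in $L^2\oplus L^2$. With $P=\chi_A\oplus\chi_A$, the standard formula for Gaussian states [22] reads

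$$S_\alpha(\Omega)=\tfrac12\operatorname{Tr}\mathcal H_\alpha(P\Gamma P),\qquad\mathcal H_\alpha(\lambda)=\frac{\ln[\lambda^\alpha+(1-\lambda)^\alpha]}{1-\alpha}.\tag{27}$$

Put $T=(1-P)\Gamma P$, so that $T^\dagger T=P\Gamma P-(P\Gamma P)^2$. Then $S_\alpha(\Omega)=\frac12\operatorname{Tr}f_\alpha(T^\dagger T)$, where $f_\alpha(\lambda-\lambda^2)=\mathcal H_\alpha(\lambda)$.

### B. The extensive term

In the Heisenberg picture $\Gamma$ keeps its initial value, while

$$P=\chi_A(x\cos t+p\sin t)\oplus\chi_A(x\cos t-p\sin t),\qquad p=-i\partial_x .$$

Write $N\Delta_0=ib$. As in Refs. [13,14], the self-adjoint operator $b$ has eigenfunctions $\varphi(x)\exp(ik\int_{-\infty}^x\nu)$ and eigenvalues $2N/k$, with $k\in\pi(2\mathbb Z+1)$. We have $T=(1-P)QP$, where

$$Q=\Gamma-(1\oplus0)=\frac1{1+b^2}\begin{pmatrix}-b^2&-ib\\ ib&b^2\end{pmatrix},\qquad Q^2=\frac{b^2}{1+b^2}.\tag{28}$$

Summing over $k$ gives $\operatorname{Tr}Q^2=2N\tanh N$, and $\operatorname{Tr}(Q^2)^\beta\le KN$ for each $\beta>\frac12$.

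Appendix B shows that traces can be evaluated at leading order by substituting

$$b\to2\nu(y)/u,\qquad P\to\chi_+\oplus\chi_-,\qquad\chi_\pm=\chi_A(y\cos t\pm Nu\sin t),$$

and integrating with the measure $N\,dy\,du/2\pi$. The substitution turns $T^\dagger T$ into $\vartheta_u(1-\vartheta_u)\,[\chi_+(1-\chi_-)\oplus\chi_-(1-\chi_+)]$. Thus, for $m\ge1$ and uniformly in $t$ and $A$,

$$\frac1N\operatorname{Tr}(T^\dagger T)^m=\iint\frac{dy\,du}{2\pi}\,[\vartheta_u(1-\vartheta_u)]^m\,|\chi_+-\chi_-|+o(1).\tag{29}$$

To pass from powers to $f_\alpha$, take $\frac12<\beta<\beta'<\min(\alpha,1)$, so that $f_\alpha(z)\le Kz^{\beta'}$. The singular values of $T$ are bounded by those of $Q$. Eigenvalues of $T^\dagger T$ below $\varepsilon$ therefore contribute at most $K\varepsilon^{\beta'-\beta}N$, and the same holds for the integral.

After a continuous cutoff at $\varepsilon$, the function $f_\alpha(z)/z$ is a uniform limit of polynomials. Since $\operatorname{Tr}T^\dagger T\le2N$, Eq. (29) extends to $f_\alpha$ for every $\alpha>\frac12$.

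We insert this in Eq. (26), let $N\to\infty$, and then let $\alpha,\alpha'\to1$ using dominated convergence. With $\mathcal H(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$, the result is

$$S_A(t)=N\int dy\int_0^\infty\frac{du}{2\pi}\,\mathcal H(\vartheta_u(y))\,\big|\chi_A(y\cos t+Nu\sin t)-\chi_A(y\cos t-Nu\sin t)\big|+o(N).\tag{30}$$

The error is uniform over all times and all intervals. In particular, Eq. (30) covers the initial growth at $t\sim1/N$. It establishes the quasiparticle picture [6,12] for this state of fixed particle number, with harmonic orbits as trajectories.

For fixed $0<t<\pi$ and $A=[Nv_1,Nv_2]$, it reduces to

$$\frac{S_A}N\to\Big|\Sigma\Big(\frac{|v_2|}{s}\Big)-\Sigma\Big(\frac{|v_1|}{s}\Big)\Big|,\qquad\Sigma(u)=\int_0^udu'\int\frac{dy}{2\pi}\,\mathcal H(\vartheta_{u'}(y)).\tag{31}$$

From $\int_0^\infty dz\,\mathcal H\big(1/(1+z^2)\big)=\pi$ we get $\Sigma(\infty)=1$. The half-line $[0,\infty)$ therefore has $S_A=N+o(N)$ whenever $N\sin t\to\infty$.

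### C. Centered intervals

For $A=[-Nv,Nv]$ the extensive term vanishes, and the quasiparticle picture gives no further information. We now find the leading term at fixed $v>0$ and $0<t<\pi$. By Eq. (8), $\eta$ is bounded in this case.

Let $\Omega_{\rm cut}\propto e^{N(D^\dagger-R^\dagger)}|0\rangle$. This is a product of BCS states in $A$ and $A^c$, so its covariance $\Gamma_{\rm cut}$ commutes with $P$. Up to phases and a multiple of the identity, the four blocks of $\Gamma$ are the blocks of the resolvent

$$\left[\begin{pmatrix}0&B^\dagger\\ B&0\end{pmatrix}-i\right]^{-1}.$$

Cutting changes $B$ by at most $2\eta$ in trace norm. The resolvent identity then gives $\|T\|_1\le\|\Gamma-\Gamma_{\rm cut}\|_1\le16\eta$.

Since $f_{1/2}(z)=\ln(1+2\sqrt z)$, we have $S_{1/2}(\Omega)\le\|T\|_1$. Equation (26) now yields $S_{1/2}(\psi_N)\le\frac12\ln N+K$.

For the lower bound we use the canonical form of a BCS state. In $\Omega_{\rm cut}$, the numbers $N_A/2$ and $N_{A^c}/2$ are independent, and each is a sum of independent Bernoulli variables. Their variances are $\frac12\operatorname{Tr}\chi(\Gamma_{\rm cut})_{12}(\Gamma_{\rm cut})_{21}$, with $\chi=\chi_A$ and $\chi=\chi_{A^c}$ respectively.

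Replacing $\Gamma_{\rm cut}$ by $\Gamma$ changes these traces by $O(1)$. By Appendix B, the variances are then asymptotic to $\frac N{4\pi}\iint dy\,du\,\vartheta_u(1-\vartheta_u)$, taken over $|u|s<v$ and $|u|s>v$ respectively. Both are of order $N$.

A Bernoulli sum of variance $V$ has a characteristic function bounded by $e^{-2V\sin^2(\theta/2)}$. It therefore takes any given value with probability at most $K/\sqrt V$. If $\Pi_{nn'}$ projects on $N_A=n$ and $N_{A^c}=n'$, it follows that $\|\Pi_{nn'}\Omega_{\rm cut}\|^2\le K/N$ for all $n,n'$.

Now $\Omega$ equals $e^{NR^\dagger}\Omega_{\rm cut}$ times a factor at most $e^\eta$. The operator $NR^\dagger$ has norm at most $\eta$ and raises both numbers by one. Expanding the exponential gives $\|\Pi_{nn'}\Omega\|^2\le K/N$. The same bound holds for $\Omega_{\rm odd}$, since each of its four product operators shifts the numbers by fixed amounts.

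Projecting on $N$ particles costs a factor $K\sqrt N$. In $\psi_N$, every value of $N_A$ thus has probability at most $K/\sqrt N$. Because $\rho_A$ commutes with $N_A$, its largest eigenvalue obeys the same bound, so $S_\infty\ge\frac12\ln N-K$. The two bounds match:

$$S_\alpha=\tfrac12\ln N+O(1)\qquad\text{for }A=[-Nv,Nv],\quad\tfrac12\le\alpha\le\infty .\tag{32}$$

This includes the von Neumann entropy. The logarithm comes from the number of whole pairs inside $A$, which is tied to the number outside.

## V. The generalized Gibbs ensemble

The GGE of Ref. [9] is the Gaussian fermionic state with the same oscillator occupations as $\psi_N$. As shown there, its two-point function is the period average $\overline C$. We test it at $x=Nv$ and $x'=x+z$, with $v\ne0$, and define

$$F_t(z)=s^{-1}C_{v/s}(z/s).$$

By Eq. (12), all correlations at these points are bounded uniformly in $t$. We may therefore average the limit (13) over a period.

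Consider first the bosonic one-body function at $z=\zeta/N$. The string in Eq. (15) has length $O(1/N)$, so $g_1=C+O(1/N)$. The same holds in the GGE, by Hadamard's inequality. The time average of $g_1$ and its GGE value thus both tend to $\overline{F_t(0)e^{i\zeta v\cot t}}$. The GGE is correct for this quantity.

The density correlation $n_2(x,x')=g_2(x,x';x,x')$ behaves differently. It is the same for bosons and fermions. At fixed $z\neq0$, Eq. (13) gives

$$\overline{n_2}\to\overline{F_t(0)^2-F_t(z)^2}.\tag{33}$$

In the GGE, Wick's theorem gives $n_2=\overline{C(x,x)}\;\overline{C(x',x')}-|\overline{C(x,x')}|^2$. The function $C(x,x')$ is $e^{iNvz\cot t}$ times a function converging in $L^1(dt)$. Its average vanishes by the Riemann–Lebesgue lemma, and so

$$n_2^{\rm GGE}\to\big(\overline{F_t(0)}\big)^2 .\tag{34}$$

The two limits disagree. As $z\to0$, Eq. (33) tends to zero, while Eq. (34) is a positive constant. As $z\to\infty$, Eq. (33) tends to $\overline{F_t(0)^2}$. This is strictly larger than Eq. (34), since $0<F_t(0)\le K\sin t/v^2$ shows that $F_t(0)$ is not constant.

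The time-averaged local state is instead the mixture over $t$ of the Gaussian states of Eq. (13). The GGE omits conserved quantities: with equally spaced levels, every process taking modes $q_1,q_2$ to $q_3,q_4$ with $q_1+q_2=q_3+q_4$ survives the average. Limitations of the GGE for other correlations of hard-core bosons were noted in Ref. [23].

## VI. Conclusion

We have extended the solution of Ref. [9] from fermionic bilinears to all local correlations and to the entanglement entropy. After the quench, the gas is locally a mixed Gaussian state with exponentially decaying bosonic coherence. Globally it consists of pairs at mirror positions. This structure produces the pair order (24), the entropy $N$ across the center of the trap, and the entropy $\frac12\ln N$ of a centered interval.

The analysis is restricted to infinite repulsion. The local limit (16) excludes $u=0$ and times approaching a revival, where we have only the exact expression (14). Pair order was shown for $v$ above a constant, and we have not computed its amplitude closer to the center. The constant term in Eq. (32) also remains to be found.

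## Appendix A: Estimates on the pair function

Since $w^2=-(1+i\gamma)/4$, Eq. (4) can be written as $\Delta=e^{i\gamma(x^2+y^2)/2}\tilde\Delta$, with

$$\tilde\Delta=\pi^{-1/2}e^{-it}e^{w^2(x+y)^2}J(y-x),\qquad J(z)=e^{w^2z^2}\operatorname{erf}(wz).$$

The function $J$ is odd. Choose $\tilde w=\pm w$ with $\operatorname{Re}\tilde w\ge0$. For $z\ge0$,

$$J(z)=\pm\big[e^{w^2z^2}-E(\tilde wz)\big],\qquad E(\zeta)=\frac2{\sqrt\pi}\int_0^\infty d\tau\,e^{-\tau^2-2\zeta\tau}.$$

For $\operatorname{Re}\zeta\ge0$, one integration by parts gives $|E|+|E'|\le K/(1+|\zeta|)$. A second gives $E=(\sqrt\pi\zeta)^{-1}+O(|\zeta|^{-2})$.

We have $\operatorname{Re}w^2=-\frac14$ and $|w|=1/(2\sqrt s)\ge\frac12$. The pointwise bounds on $\Delta$ and its derivative follow, and so does Eq. (7). The norm bounds follow from

$$1+2|x|\le(1+|x+y|)(1+|x-y|).\tag{A1}$$

For Eq. (8), we may replace $\Delta$ by $\tilde\Delta$, since the phases are unitary and commute with $\chi_A$. Divide $A$ and $A^c$ into cells of length between $\frac12$ and 1. On a pair of cells write

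$$\tilde\Delta(x',y')=\tilde\Delta(x_0,y')+\int_{x_0}^{x'}dx''\,\partial_{x''}\tilde\Delta(x'',y').$$

The first term has rank one, and the second is a product of two Hilbert–Schmidt operators. The trace norm of this block is thus at most $\sup|\tilde\Delta|+\sup|\partial_{x'}\tilde\Delta|$.

For $y'\notin A$, Eq. (A1) gives $(1+|x'-y'|)^{-1}\le(1+|x'+y'|)/y$. Summing over the cells,

$$\|\chi_A\Delta\chi_{A^c}\|_1\le\frac{K_t}y\int_Adx'\int_{A^c}dy'\,e^{-(x'+y')^2/8}.$$

At fixed $r=x'+y'$, the variable $x'$ ranges over a set of length at most $|r|+1$. The integral is therefore bounded, which proves Eq. (8).

## Appendix B: Traces at large $N$

We use standard facts on self-adjoint operators [24]. Convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of bounded continuous functions of the operators. It also implies strong convergence of spectral projectors on intervals whose endpoints are not eigenvalues of the limit.

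Let $U=e^{iNux}$, with $u\ne0$. For $f\in C_c^\infty$, integration by parts in the kernel $\Delta_0$ gives $U^\dagger bUf\to(2\nu/u)f$ in $L^2$. Hence $U^\dagger QU$ converges strongly to multiplication by the matrix $Q(y,u)$ obtained from Eq. (28) with $b=2\nu(y)/u$.

To prove uniformity, it suffices to consider arbitrary sequences $t_N$, $A_N$ and pass to subsequences. Put $L_N=(\cos^2t_N+N^2\sin^2t_N)^{1/2}$. We may assume that $(\cos t_N,N\sin t_N)/L_N\to(\kappa_1,\kappa_2)$, a unit vector. We may also assume that the endpoints of $A_N/L_N$ converge in $[-\infty,\infty]$. On Schwartz functions,

$$L_N^{-1}U^\dagger(x\cos t_N\pm p\sin t_N)U\to\kappa_1x\pm\kappa_2u .$$

A finite limiting endpoint can be an eigenvalue of the right-hand side for only finitely many $u$. For all other $u$, $U^\dagger PU$ converges strongly to multiplication by the almost-everywhere limit of $\chi_+\oplus\chi_-$.

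Now let $Y$ be a product of $P$, $1-P$, $Q$ and constant matrices, containing at least one $Q$. Then $\|Y\|_2^2\le KN$, and $U^\dagger Y^\dagger U$ converges strongly to a multiplication operator $Y(y,u)^\dagger$. Let $\varphi_{x_0,j}$ be $\varphi(\cdot-x_0)$ placed in component $j$. The coherent-state resolution of the identity gives

$$\frac1N\operatorname{Tr}YQ=\sum_{j=1,2}\iint\frac{dx_0\,du}{2\pi}\,\big\langle U^\dagger Y^\dagger U\varphi_{x_0,j}\,\big|\,U^\dagger QU\varphi_{x_0,j}\big\rangle .$$

Regard the two vectors as square-integrable functions of $(x_0,u,j)$. The first is bounded in norm and converges almost everywhere, so it converges weakly.

The second also converges almost everywhere. Its squared norm $2\tanh N$ tends to $2\iint\vartheta_u\,dy\,du/2\pi=2$, which is the squared norm of its limit. It therefore converges strongly. Consequently

$$\frac1N\operatorname{Tr}YQ\to\iint\frac{dy\,du}{2\pi}\operatorname{tr}\,Y(y,u)Q(y,u).$$

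Since $\operatorname{Tr}(T^\dagger T)^m=\operatorname{Tr}[PQ(1-P)Q]^m$, this proves Eq. (29). The choice $Y=P(1\oplus0)Q(0\oplus1)$, and the same with $1-P$ in place of $P$, gives the variances used in Sec. IV C.
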